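\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{exam}[definition]{Example}
\newtheorem{fact}[definition]{Fact}

\newcommand*{\ann}{\mathop{{\rm ann}}\nolimits}
\newcommand*{\seq}{\subseteq}
\newcommand*{\Ra}{\Rightarrow}
\newcommand*{\m}{\mathfrak{m}}


\begin{document}

\title[]{Direct summands of polyserial modules over valuation domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over any valuation domain, every epimorphic image of a torsion-free module of finite rank is a direct summand of a polyserial module. We deduce that polyserial modules are closed under direct summands, or under pure submodules, if and only if the domain is almost maximal.
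\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

This paper is about the direct summands of polyserial modules over a valuation domain $R$. A module is {\sl weakly polyserial} if it has a finite series of submodules with uniserial factors, and {\sl polyserial} if the series can be made of pure submodules.

Both classes were studied by Fuchs and Salce, see \cite{FS85}, \cite{FS88} and \cite[Ch. XII]{FS01}. Torsion-free modules of finite rank are polyserial, and by Salce and Zanardo \cite{SZ} so are finitely generated modules. Couchot \cite{Co06} investigated the pure injective hulls of polyserial modules and proved a Jordan--H\"older theorem for the countably generated ones. In \cite{Co11} he characterized the valuation domains whose indecomposable injective modules are polyserial.

Weakly polyserial modules are clearly closed under submodules and quotients. For polyserial modules the corresponding questions, which go back to the work of Fuchs and Salce, are harder, because the trace of a pure series on a submodule need not be pure. To our knowledge even the most basic one has remained open: is a direct summand of a polyserial module polyserial?

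The answer is negative, and in a strong sense. Our main theorem, proved in $\S$ 5, says that if $M$ is any epimorphic image of a torsion-free module of finite rank, then $M\oplus P$ is polyserial for some polyserial $P$. No assumption on $R$ is needed. In $\S$ 6 we use it to settle the question for each single valuation domain. Polyserial $R$-modules are closed under direct summands exactly when $R$ is almost maximal. The same condition characterizes closure under pure submodules, under submodules and under quotients, as well as the coincidence of polyserial and weakly polyserial modules. Over every other valuation domain there is a counterexample with a pure series of length four.

In $\S$ 7 we show that a countably generated module is a direct summand of a polyserial module if and only if it is weakly polyserial. This describes all the summands when $R$ is countable or has finite Krull dimension. We do not obtain such a description for uncountably generated modules over arbitrary valuation domains.

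The tools are prepared in $\S\S$ 2--4. One is a couple of pure exact sequences of Mayer--Vietoris type. The other records the position of a vector relative to two submodules by finitely many pairs of submodules of the quotient field. It is modelled on the description of indecomposable pp-types by pairs of ideals, due to Ziegler \cite{Zi} and to Eklof and Herzog \cite{EH}, but requires no model theory.

Our general reference is \cite{FS01}. Throughout, $R$ is a commutative valuation domain with maximal ideal $\m$, quotient field $Q$ and valuation $v$. A module is {\sl bounded} if some non-zero element of $R$ annihilates it, and $M[r]$ denotes the kernel of multiplication by $r$ on $M$.

\section{Polyserial modules}

We begin with the definitions and the standard facts that we need.

A module is \emph{uniserial} if its submodules form a chain. The zero module, $Q$, and all subquotients of uniserial modules are uniserial. A \emph{uniserial series} of $M$ is a chain $0=M_0\seq\dots\seq M_n=M$ with all $M_k/M_{k-1}$ uniserial. It is a \emph{pure series} if moreover each $M_k$ is pure in $M$. Thus $M$ is weakly polyserial if it has a uniserial series, and polyserial if it has a pure series.

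\begin{fact}\label{purity} (\cite{Wa})
Let $A$ be a submodule of $B$. Then $A$ is pure in $B$ if and only if $A\cap sB=sA$ for all $s\in R$, if and only if $B[s]\to (B/A)[s]$ is onto for all $s\in R$.
\end{fact}

In particular divisible submodules are pure, and so are submodules with torsion-free quotient. If $0\to A\to B\to C\to 0$ is pure exact, then a pure series of $A$, followed by the preimage of a pure series of $C$, is a pure series of $B$. Hence polyserial modules are closed under pure extensions.

\begin{lemma}\label{flat}
If $L$ is torsion-free of finite rank and $r\in R$, then $L$ and $L/rL$ are polyserial.
\end{lemma}

\begin{proof}
Intersect $L$ with a complete flag of subspaces of $Q\otimes L$. The resulting submodules are pure and the factors embed in $Q$. Tensoring with $R/rR$ preserves pure exact sequences, and so gives a pure series of $L/rL$.
\end{proof}

The \emph{Fleischer rank} of $M$ is the least rank of a torsion-free module having $M$ as an epimorphic image. The \emph{Malcev rank} of $M$ is the supremum of the minimal numbers of generators of its finitely generated submodules.

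By Lemma \ref{flat}, a module of finite Fleischer rank is weakly polyserial. A module with a uniserial series of length $n$ has Malcev rank at most $n$. Indeed, for a finitely generated submodule $F$, the vector space $F/\m F$ inherits such a series, and Nakayama's lemma applies.

\begin{definition}
A module $M$ is \emph{stably polyserial} if $M\oplus P$ is polyserial for some polyserial module $P$.
\end{definition}

\begin{lemma}\label{stable}
Let $0\to A\to M\oplus P\to C\to 0$ be pure exact, with $P$ polyserial (possibly zero). If $A$ and $C$ are stably polyserial, then so is $M$.
\end{lemma}

\begin{proof}
Take polyserial $P'$, $P''$ with $A\oplus P'$ and $C\oplus P''$ polyserial. There is a pure exact sequence
\[0\to A\oplus P'\to M\oplus P\oplus P'\oplus P''\to C\oplus P''\to 0,\]
so its middle term is polyserial.
\end{proof}

Every matrix over $R$ has an entry dividing all the others, and hence can be diagonalized by elementary operations. This gives the following.

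\begin{fact}\label{smith}
Let $N\seq L$ be finitely generated torsion-free modules. Then $L$ has a basis $e_1,\dots,e_k$ such that $N=\sum_i Rd_ie_i$ for suitable $d_i\in R$.
\end{fact}

The last two facts will only be used in $\S$ 6. A module is \emph{linearly compact} if every family of cosets of submodules with the finite intersection property has non-empty intersection. The domain $R$ is \emph{almost maximal} if $R/cR$ is linearly compact for all $c\neq 0$.

\begin{fact}\label{compact} (see \cite{Wa} and \cite[Chs. I and XIII]{FS01})
Linearly compact $R$-modules are closed under submodules, quotients and extensions, and they are pure injective.
\end{fact}

\begin{fact}\label{ziegler} (\cite{Zi}, see also \cite[Ch. XIII]{FS01})
Every indecomposable pure injective $R$-module is the pure injective hull of a uniserial module.
\end{fact}

\section{Two pure exact sequences}

Let $V$ be a finite dimensional vector space over $Q$. A \emph{pair} in $V$ is a couple $(L,N)$ of $R$-submodules with $N\seq L\seq V$. We do not require $L$ to span $V$. The modules of finite Fleischer rank are, up to isomorphism, the quotients $L/N$ arising from pairs.

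\begin{lemma}\label{MV}
Let $(L,N)$ be a pair and $0\neq r\in R$. The sequences
\begin{gather}
0\to L/(N\cap rL)\to L/N\oplus L/rL\to L/(N+rL)\to 0, \label{one}\\
0\to (L\cap r^{-1}N)/N\to L/N\oplus r^{-1}N/N\to (L+r^{-1}N)/N\to 0, \label{two}
\end{gather}
induced by $y\mapsto (y,y)$ and $(y,z)\mapsto y-z$, are pure exact. The modules $L/rL$ and $r^{-1}N/N$ are polyserial.
\end{lemma}

\begin{proof}
Exactness is clear. The last claim follows from Lemma \ref{flat}, since $r^{-1}N/N\cong N/rN$. For purity we use Fact \ref{purity}. Fix $s\in R$. Either $r$ divides $s$, or $r=st$ with $t\in R$.

Consider \eqref{one}, and let $y\in L$ satisfy $sy\in N+rL$. We need a preimage of the class of $y$ which is annihilated by $s$. If $r$ divides $s$, take the class of $(0,-y)$. If $r=st$, choose $z\in L$ with $sy-rz\in N$ and take the class of $(y-tz,-tz)$.

Now consider \eqref{two}. Let $y\in L\cap r^{-1}N$ lie both in $sL+N$ and in $sr^{-1}N+N$. We must show that $y\in s(L\cap r^{-1}N)+N$. If $r$ divides $s$, then $y\in N$. If $r=st$, then $N\seq sr^{-1}N$. Choose $z\in L$ with $y-sz\in N$. Then $sz\in sr^{-1}N$, whence $z\in L\cap r^{-1}N$.
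\end{proof}

Pure uniserial submodules will come from lines, that is, from one dimensional subspaces of $V$.

\begin{definition}
A line $W\seq V$ is \emph{pure} for the pair $(L,N)$ if
\[W\cap (sL+N)\seq (W\cap sL)+(W\cap N)\quad\text{for all } 0\neq s\in R.\]
\end{definition}

\begin{lemma}\label{line}
If $W$ is pure for $(L,N)$, then the image $U$ of $W\cap L$ in $L/N$ is a pure uniserial submodule. The quotient by $U$ is isomorphic to $\bar L/\bar N$, where $(\bar L,\bar N)$ is the image of $(L,N)$ in $V/W$.
\end{lemma}

\begin{proof}
As $W\cong Q$, the module $U$ is uniserial. An element of $W\cap L$ lying in $sL+N$ belongs to $(W\cap sL)+N=s(W\cap L)+N$, so $U$ is pure. The kernel of the map from $L$ onto $\bar L/\bar N$ is $L\cap (W+N)=(W\cap L)+N$.
\end{proof}

We will see in $\S$ 6 that a pair may have no pure line. However, the pairs on the left of \eqref{one} and \eqref{two} have one under mild hypotheses.

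\begin{lemma}\label{left}
Let $(L,N)$ be a pair and $0\neq r\in R$.
\begin{enumerate}
\item If $N\not\seq rL$, then $(L,N\cap rL)$ has a pure line.
\item If $rL\not\seq N$, then $(L\cap r^{-1}N,N)$ has a pure line.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $N'=N\cap rL$ and $W=Qx$, where $x\in N\setminus rL$. Since $W$ is uniserial, $W\cap rL\seq Rx\seq N$, and so $W\cap rL=W\cap N'$. Let $0\neq s\in R$. Then $sL+N'$ is contained in $sL+rL$, which equals $sL$ or $rL$. Hence $W\cap(sL+N')$ is contained in $W\cap sL$ or in $W\cap N'$.

(2) Put $L'=L\cap r^{-1}N$ and $W=Qx$, where $x\in L\setminus r^{-1}N$. As before $W\cap r^{-1}N=W\cap L'$, and therefore $W\cap sr^{-1}N=W\cap sL'$ for $0\neq s\in R$. Now $sL'+N$ is contained in $sr^{-1}N+N$, which equals $sr^{-1}N$ or $N$. Hence $W\cap(sL'+N)$ is contained in $W\cap sL'$ or in $W\cap N$.
\end{proof}

\section{Profiles}

To deal with the right hand terms of \eqref{one} and \eqref{two} we need a finite measure of how far a line is from being pure.

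A \emph{term} $\tau(X,Y)$ is an expression built from the variables $X$ and $Y$ by finitely many sums, intersections and multiplications by non-zero elements of $Q$. Evaluated at a pair in $V$, it gives a submodule of $V$. We order pairs by componentwise inclusion. By induction on their length, terms preserve this order, and they commute with $Q$-linear isomorphisms, finite direct sums and directed unions.

\begin{definition}
Let $(L,N)$ be a pair in $V$ and $0\neq x\in V$. A \emph{profile} of $x$ in $(L,N)$, of \emph{size} $m\geq 1$, is a family $(J_1,I_1),\dots,(J_m,I_m)$ of pairs in $Q$ such that, for every term $\tau$,
\[\{q\in Q\mid qx\in\tau(L,N)\}=\bigcap_{i=1}^m\tau(J_i,I_i).\]
\end{definition}

\begin{lemma}\label{rules}
Let $(J_i,I_i)_{i\leq m}$ be a profile of $x$ in $(L,N)$.
\begin{enumerate}
\item If $m=1$, then the line $Qx$ is pure for $(L,N)$.
\item If two members with different indices are comparable, then $x$ has a profile of size $m-1$ in $(L,N)$.
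\item Let $0\neq r\in R$. Then $(J_i,I_i+rJ_i)_{i\leq m}$ is a profile of $x$ in $(L,N+rL)$, and $(J_i+r^{-1}I_i,I_i)_{i\leq m}$ is a profile of $x$ in $(L+r^{-1}N,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The line $Qx$ meets $sL+N$, $sL$ and $N$ in $(sJ_1+I_1)x$, $sJ_1x$ and $I_1x$ respectively.

(2) Terms preserve order, so the larger member can be omitted.

(3) Substituting terms in a term gives a term.
\end{proof}

\begin{prop}\label{exist}
Let $(L,N)$ be a pair in $V$ and $n=\dim V$. Every non-zero $x\in L$ has a profile of size $n$ in $(L,N)$.
\end{prop}

\begin{proof}
First assume that $L$ and $N$ are finitely generated. Take $e_i$ and $d_i$ as in Fact \ref{smith} and write $x=\sum_i x_ie_i$. Then $\tau(L,N)=\bigoplus_i\tau(R,Rd_i)e_i$ for every term $\tau$. Hence the pairs $(Rx_i^{-1},Rd_ix_i^{-1})$ with $x_i\neq0$ form a profile of size at most $n$. Repeating a member if necessary, we get size $n$.

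In general, let $D$ be the set of pairs $\delta=(L_\delta,N_\delta)$ of finitely generated modules with $x\in L_\delta\seq L$ and $N_\delta\seq N$. It is directed, with union $(L,N)$. For each $\delta$ choose a profile $(J_{i,\delta},I_{i,\delta})_{i\leq n}$ of $x$ in $(L_\delta,N_\delta)$. Fix an ultrafilter $\mathcal U$ on $D$ containing all the sets $\{\delta\mid\delta\geq\delta_0\}$. For a family $(A_\delta)$ of submodules of $Q$, define the submodule
\[\lim A_\delta=\{q\in Q\mid \{\delta\mid q\in A_\delta\}\in\mathcal U\}.\]
This operation commutes with multiplication by non-zero scalars, finite intersections and finite unions. The sum of two submodules of $Q$ is their union, so it commutes with all terms.

Put $J_i=\lim J_{i,\delta}$ and $I_i=\lim I_{i,\delta}$, so that $I_i\seq J_i$. Since $\tau(L,N)$ is the directed union of the $\tau(L_\delta,N_\delta)$, we get
\begin{align*}
\{q\mid qx\in\tau(L,N)\}&=\lim\,\{q\mid qx\in\tau(L_\delta,N_\delta)\}\\
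&=\lim\,\bigcap_{i}\tau(J_{i,\delta},I_{i,\delta})=\bigcap_{i}\tau(J_i,I_i).\qedhere
\end{align*}
\end{proof}

\section{The main theorem}

We can now combine the two previous sections. The point is to find one scalar $r$ for which both left hand terms in Lemma \ref{MV} have a pure line, while at least one right hand term has a shorter profile.

\begin{theorem}\label{main}
Over any valuation domain, every module of finite Fleischer rank is stably polyserial.
\end{theorem}

\begin{proof}
We prove by induction on $n=\dim V$ that $L/N$ is stably polyserial for every pair $(L,N)$ in $V$. The case $n=0$ is trivial, so let $n>0$.

\smallskip

\textbf{Claim 1}: If a pair $(L,N)$ in $V$ has a pure line, then $L/N$ is stably polyserial.

By Lemma \ref{line} there is a pure exact sequence $0\to U\to L/N\to\bar L/\bar N\to 0$, where $U$ is uniserial and $(\bar L,\bar N)$ is a pair in a space of dimension $n-1$. Apply the induction hypothesis and Lemma \ref{stable}.

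\smallskip

\textbf{Claim 2}: If $(L,N)$ is a pair in $V$ in which some $x\neq0$ has a profile $(J_i,I_i)_{i\leq m}$, then $L/N$ is stably polyserial.

We use induction on $m$. The case $m=1$ follows from Lemma \ref{rules}(1) and Claim 1. Let $m\geq2$. By Lemma \ref{rules}(2) we may assume that the members of the profile are pairwise incomparable. As $Q$ is uniserial, they can then be numbered so that
\[J_1\supsetneq J_2\supsetneq\dots\supsetneq J_m\qquad\text{and}\qquad I_1\subsetneq I_2\subsetneq\dots\subsetneq I_m.\]
Choose $a\in J_1\setminus J_2$ and $b\in I_2\setminus I_1$. Both are non-zero, and $b\in I_2\seq J_2\seq Ra$. So $r=b/a$ is a non-zero element of $R$.

We have $1\in a^{-1}J_1$, and $1\in b^{-1}I_i$ for all $i\geq2$. By the definition of profile, $x\in a^{-1}L+b^{-1}N$. On the other hand $x\notin a^{-1}L$ because $a\notin J_2$, and $x\notin b^{-1}N$ because $b\notin I_1$. Therefore $a^{-1}L$ and $b^{-1}N$ are incomparable. Multiplying by $b$, we see that $rL$ and $N$ are incomparable. By Lemma \ref{left} and Claim 1, the left hand terms of both \eqref{one} and \eqref{two} are stably polyserial.

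By Lemmas \ref{MV} and \ref{stable}, it remains to show that one of the two right hand terms is stably polyserial. We compare $I_2$ with $rJ_1$.

Suppose that $I_2\seq rJ_1$. Then $I_2+rJ_2\seq rJ_1$, and so
\[(J_2,\,I_2+rJ_2)\leq (J_1,\,I_1+rJ_1).\]
By Lemma \ref{rules}(3) and (2), $x$ has a profile of size $m-1$ in $(L,N+rL)$. Hence $L/(N+rL)$ is stably polyserial.

Suppose instead that $rJ_1\seq I_2$. Then $J_1+r^{-1}I_1\seq r^{-1}I_2$, and so
\[(J_1+r^{-1}I_1,\,I_1)\leq (J_2+r^{-1}I_2,\,I_2).\]
This time $x$ has a profile of size $m-1$ in $(L+r^{-1}N,N)$, and $(L+r^{-1}N)/N$ is stably polyserial. This proves Claim 2.

\smallskip

By Proposition \ref{exist}, Claim 2 applies to every pair in $V$ with $L\neq0$, and the case $L=0$ is trivial.
\end{proof}

\begin{remark}
The only modules added to $L/N$ during the proof are those supplied by Lemma \ref{MV}. Thus the polyserial complement can be chosen to be a finite direct sum of modules $F/rF$, with $F$ torsion-free of finite rank and $r\neq0$. In particular it is bounded.
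\end{remark}

\section{Almost maximal domains}

We now determine when the summands provided by Theorem \ref{main} are themselves polyserial. The obstruction is the following property of elements.

\begin{lemma}\label{test}
Let $U$ be a pure uniserial submodule of $M$, $y\in U$ and $a,b\in R$. If $by\in abM$, then $y\in aM$ or $by=0$.
\end{lemma}

\begin{proof}
By purity $by=abz$ for some $z\in U$. So $y\in aU+U[b]$, and this sum equals $aU$ or $U[b]$.
\end{proof}

It is classical that an unsolvable system of congruences gives an indecomposable torsion-free module of rank two, see \cite{Ka} and \cite{FS01}. We will divide such a module by a small copy of itself in which the two coordinates are exchanged.

\begin{prop}\label{counter}
If $R$ is not almost maximal, then there is a non-zero module $M$ of Fleischer rank at most $2$ with no non-zero pure uniserial submodule. In particular $M$ is not polyserial.
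\end{prop}

\begin{proof}
There is a chain of cosets $w_\lambda+A_\lambda$ of ideals of $R$, with empty intersection, such that $B=\bigcap_\lambda A_\lambda\neq0$. For $t\in R\setminus B$ choose $\lambda$ with $A_\lambda\seq tR$ and put $u_t=w_\lambda$. The cosets $u_t+tR$ form a chain. Since the $A_\lambda$ have no least member, each $A_\lambda$ contains some $t\notin B$, and then $u_t+tR\seq w_\lambda+A_\lambda$. So the new chain has empty intersection too.

After multiplying everything by a non-zero element of $\m$, we have a non-empty set $T\seq\m$, elements $u_t\in\m$ for $t\in T$, and $0\neq c\in\m$ such that
\begin{itemize}
\item[(a)] every $t\in T$ divides $c$;
\item[(b)] $u_{t'}-u_t\in tR$ whenever $t,t'\in T$ and $t$ divides $t'$;
\item[(c)] no element of $Q$ belongs to all the cosets $u_t+tR$.
\end{itemize}
We write ``for large $t$'' to mean ``for all multiples in $T$ of some element of $T$''. Put $\gamma=v(c)$.

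The vectors $e_t=(1,u_t)$ and $f_t=(u_t,1)$ form a basis of $R^2$. Inside $Q^2$ let
\begin{align*}
L_t&=R^2+Rt^{-1}e_t=Rt^{-1}e_t\oplus Rf_t,\\
N_t&=c^4(R^2+Rt^{-1}f_t)=Rc^4e_t\oplus Rc^4t^{-1}f_t.
\end{align*}
By (b), $L_t\seq L_{t'}$ and $N_t\seq N_{t'}$ when $t$ divides $t'$. Put $L=\bigcup_tL_t$, $N=\bigcup_tN_t$ and $M=L/N$. By (a), $N\seq c^3R^2\subsetneq R^2\seq L$, so $M\neq0$.

\smallskip

\textbf{Claim 1}: Let $0\neq x\in Q^2$ and write $x=x_{1,t}e_t+x_{2,t}f_t$. For large $t$ the values $\nu_1=v(x_{1,t})$ and $\nu_2=v(x_{2,t})$ are finite and independent of $t$, and
\[\nu_2<\nu_1+v(t),\qquad \nu_1<\nu_2+v(t).\]

Let $x=(p,q)$. As $1-u_t^2$ is a unit, $v(x_{2,t})=v(q-u_tp)$. If $p\neq0$, then by (c) there is $s\in T$ with $v(q/p-u_s)<v(s)$. By (b), $v(q/p-u_t)=v(q/p-u_s)$ for all multiples $t\in T$ of $s$. Thus, for large $t$, the value $\nu_2$ is finite and constant, and $\nu_2<v(p)+v(t)$. This is also true when $p=0$. By symmetry $\nu_1$ is finite and constant for large $t$.

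If $\nu_2\leq\nu_1$, the first inequality holds because $v(t)>0$. If $\nu_2>\nu_1$, then $p=x_{1,t}+u_tx_{2,t}$ has value $\nu_1$, and it holds again. The second inequality is symmetric.

\smallskip

Now let $U$ be a pure uniserial submodule of $M$.

\smallskip

\textbf{Claim 2}: If $0\neq x\in L$ and $x+N\in U$, then $\nu_2\geq3\gamma$.

Suppose not. By (a), $\nu_2<4\gamma-v(t')$ for all $t'\in T$. Fix $t\in T$ such that $x\in L_t$ and Claim 1 holds for all multiples of $t$ in $T$. In particular $\nu_2\geq0$. Choose $a,b\in R$ with
\[v(a)=\nu_1+v(t)>\nu_2,\qquad v(b)=4\gamma-v(t)-\nu_2>0.\]
Then $x_{1,t}e_t\in aL_t$ and $bx_{2,t}f_t\in N_t$, whence $bx\in abL+N$.

Let $t'\in T$ be any multiple of $t$. The $f_{t'}$-coordinate of $x$ has value $\nu_2$, which is less than both $v(a)$ and $4\gamma-v(t')$. So $x\notin aL_{t'}+N_{t'}$. The $e_{t'}$-coordinate of $bx$ has value $4\gamma-v(t)-\nu_2+\nu_1<4\gamma$. So $bx\notin N_{t'}$. It follows that $x\notin aL+N$ and $bx\notin N$, which contradicts Lemma \ref{test}. This proves Claim 2.

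\smallskip

For $x$ as in Claim 2 we also have $\nu_1>\nu_2-\gamma\geq2\gamma$, by Claim 1 and (a). Hence $x\in c^2R^2\seq c^2L$ and $c^2x\in c^4R^2\seq N$. In other words $U\seq c^2M$ and $c^2U=0$. By purity, $U=U\cap c^2M=c^2U=0$.
\end{proof}

The positive direction only needs standard arguments. We give them in full, because the uniserial factors are not assumed to be subquotients of $Q$. The first step works over any valuation domain.

\begin{lemma}\label{divisible}
Let $M$ be a torsion module with a uniserial series having $h>0$ unbounded factors. Then $M$ has a non-zero divisible uniserial submodule $U$ such that $M/U$ has a uniserial series with $h-1$ unbounded factors.
\end{lemma}

\begin{proof}
An unbounded torsion uniserial module $C$ is divisible. Indeed, if $s\neq 0$ and $y\in C\setminus sC$, then $sC\seq Ry$, and $C$ is bounded.

Let $M_k/M_{k-1}$ be the first unbounded factor, choose $r\neq0$ with $rM_{k-1}=0$, and put $U=rM_k$. Then $U$ is a non-zero epimorphic image of $M_k/M_{k-1}$, hence divisible and uniserial. In the image of the series in $M/U$, the first $k$ factors are annihilated by $r$ and the others are unchanged.
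\end{proof}

\begin{theorem}\label{char}
The following are equivalent for a valuation domain $R$.
\begin{enumerate}
\item $R$ is almost maximal.
\item Every weakly polyserial module is polyserial.
\item Submodules of polyserial modules are polyserial.
\item Epimorphic images of polyserial modules are polyserial.
\item Pure submodules of polyserial modules are polyserial.
\item Direct summands of polyserial modules are polyserial.
\item Every module of finite Fleischer rank is polyserial.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(2)\Ra(3)\Ra(5)\Ra(6)$ and $(2)\Ra(4)\Ra(6)$ are clear. Theorem \ref{main} gives $(6)\Ra(7)$, and Proposition \ref{counter} gives $(7)\Ra(1)$.

$(1)\Ra(2)$ Every proper submodule of a bounded uniserial module $C$ lies in a cyclic submodule, and so is linearly compact by (1). Given a family of cosets in $C$ with the finite intersection property, not all equal to $C$, we may intersect all its members with a proper one. Hence $C$ is linearly compact. By Fact \ref{compact}, every bounded weakly polyserial module is pure injective.

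Let $M$ be weakly polyserial, and first assume that it is bounded. Its Malcev rank is finite and bounds the number of non-zero summands in any direct decomposition. So $M$ is a finite direct sum of indecomposable pure injective modules. By Fact \ref{ziegler}, each of these is the pure injective hull of a uniserial submodule. That submodule is bounded, hence equal to its hull. Thus $M$ is a finite direct sum of uniserial modules.

If $M$ is torsion, we conclude by Lemma \ref{divisible} and induction on the number of unbounded factors, since divisible submodules are pure. In general the torsion part of $M$ is pure and polyserial. The quotient by it is torsion-free of finite rank, and so is polyserial by Lemma \ref{flat}.
\end{proof}

\begin{exam}\label{four}
For the module $M=L/N$ of Proposition \ref{counter} the complement can be written down. In the bases $e_t,f_t$ we see that $N_t\cap c^4L_t=c^4R^2$ and $N_t+c^4L_t=c^4t^{-1}R^2$. Let $A=\sum_{t\in T}Rc^4t^{-1}$. For $r=c^4$, the sequence \eqref{one} becomes
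\[0\to L/c^4R^2\to M\oplus L/c^4L\to L/(A\oplus A)\to0 .\]
The pair $(L,c^4R^2)$ has a pure line by Lemma \ref{left}(1). The line spanned by $(0,1)$ is pure for $(L,A\oplus A)$, because $L_t$ and $c^4t^{-1}R^2$ both decompose along the basis $e_t,(0,1)$. By Lemma \ref{line}, both end terms have pure series of length two. So $M\oplus L/c^4L$ has a pure series of length four, although $M$ is not polyserial.

This applies, for instance, to the valuation ring of $\mathbb C_p$, which is complete but not spherically complete, and therefore not almost maximal.
\end{exam}

\section{From Fleischer rank to Malcev rank}

A direct summand of a polyserial module is weakly polyserial, and so has finite Malcev rank. For countably generated modules, Theorem \ref{main} shows that there is no other restriction.

\begin{cor}\label{countable}
Let $M$ be a countably generated module over a valuation domain. The following are equivalent.
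\begin{enumerate}
\item $M$ is stably polyserial.
\item $M$ is a direct summand of a polyserial module.
\item $M$ is weakly polyserial.
\item $M$ has finite Malcev rank.
\end{enumerate}
\end{cor}

\begin{proof}
Only $(4)\Ra(1)$ needs proof. Write $M$ as the union of a chain $M_0\seq M_1\seq\cdots$ of $n$-generated submodules. Choose epimorphisms $R^n\to M_k$ and lift the inclusions to maps $R^n\to R^n$. The direct limit of these maps is torsion-free of rank at most $n$, and it maps onto $M$. Now apply Theorem \ref{main}.
\end{proof}

\begin{cor}\label{krull}
Assume that all submodules of $Q$ are countably generated, as happens when $R$ is countable or has finite Krull dimension. Then the direct summands of polyserial modules are exactly the weakly polyserial modules.
\end{cor}

\begin{proof}
By Corollary \ref{countable} it suffices to show that every uniserial module $U\neq0$ is countably generated. Fix $0\neq y\in U$. The elements $r^{-1}$ with $y\in rU$ generate a submodule of $Q$, and countably many of them, say $r_k^{-1}$, suffice to generate it. Write $y=r_kz_k$.

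Suppose that $z\in U$ lies in no $Rz_k$. Then $y=rz$ for some $r\in R$, and $r_k=sr$ for some $k$ and some $s\in R$. Also $z_k=dz$ with $d\in\m$. Hence $y=sdy$, which forces $y=0$, a contradiction. So the $z_k$ generate $U$.
\end{proof}

Countable generation cannot be dropped from Corollary \ref{countable}. The next example adapts the usual construction of non-standard uniserial modules from systems of units, see \cite{FS85} and \cite{Os}.

\begin{exam}
Let $\Gamma$ be the free abelian group on $\gamma_\xi$ ($\xi<\omega_1$), ordered by the sign of the last non-zero coefficient. Let $t_\xi$ be the monomial of exponent $\gamma_\xi$ in the Hahn field $\mathbb C((\Gamma))$. Let $R$ and $R'=R\oplus iR$ be the valuation rings of the subfields generated by all the $t_\xi$ over $\mathbb R$ and over $\mathbb C$ respectively.

There are injections $g_\alpha\colon\alpha\to\omega$ ($\alpha<\omega_1$) such that, for $\alpha<\beta$, the maps $g_\alpha$ and $g_\beta$ differ at only finitely many points of $\alpha$. They come from the standard construction of an Aronszajn tree, see \cite[Ch. II, $\S$ 5]{Ku}. Put
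\[u_{\alpha\beta}=\prod_{\xi<\alpha}(1+it_\xi)^{g_\beta(\xi)-g_\alpha(\xi)}.\]
These units of $R'$ satisfy $u_{\alpha\beta}u_{\beta\delta}\equiv u_{\alpha\delta}$ modulo $t_\alpha$ for $\alpha<\beta<\delta$. So we can form the union $M$ of modules $R'e_\alpha\cong R'/t_\alpha R'$, embedded in each other by $e_\alpha=t_\beta t_\alpha^{-1}u_{\alpha\beta}e_\beta$. As an $R$-module, $M$ is torsion, unbounded and of Malcev rank $2$. Moreover $M[t_\alpha]=R'e_\alpha$, and annihilators of elements are principal. We claim that $M$ is not weakly polyserial.

Otherwise it has a non-zero divisible uniserial $R$-submodule $U$, by Lemma \ref{divisible}. Note that $y=dz\neq0$ implies $\ann z=d\cdot\ann y$. It follows that $U$ has an element with annihilator $t_\alpha R$, and that this element is unique up to a unit of $R$. Write it as $w_\alpha e_\alpha$, where $w_\alpha$ is a unit of $R'$. For $\alpha<\beta$, comparing it with $t_\beta t_\alpha^{-1}w_\beta e_\beta$ gives
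\begin{equation}\label{units}
w_\beta\in u_{\alpha\beta}\,w_\alpha\,R^\times(1+t_\alpha R').
\end{equation}

For a unit $w$ of $R'$ with constant term $\kappa\in\mathbb C$, let $\ell_\xi(w)$ be the imaginary part of the coefficient of $t_\xi$ in the Hahn series $\log(w/\kappa)$. Each $\ell_\xi$ is a homomorphism to $\mathbb R$. It vanishes on $R^\times$, and on $1+t_\alpha R'$ for $\alpha>\xi$. Its value at $1+it_\eta$ is $1$ if $\eta=\xi$ and $0$ otherwise. Since $w$ involves only finitely many variables, $\ell_\xi(w)=0$ for all but finitely many $\xi$.

By \eqref{units}, the number $g(\xi)=g_\alpha(\xi)-\ell_\xi(w_\alpha)$ does not depend on $\alpha>\xi$. The function $g\colon\omega_1\to\mathbb R$ agrees with $g_\alpha$ at all but finitely many points of $\alpha$, and every countable subset of $\omega_1$ lies in some $\alpha$. So $g$ has finite fibres and takes only finitely many values outside $\omega$. This is impossible, as $\omega_1$ is uncountable.
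\end{exam}

Between Theorem \ref{main} and this example one case is left. A weakly polyserial module of infinite Fleischer rank is necessarily uncountably generated, and we do not know whether it must be a direct summand of a polyserial module.

\begin{thebibliography}{99}

\bibitem{Co06} F. Couchot, Pure-injective hulls of modules over valuation rings, J. Pure Appl. Algebra 207 (2006), 63--76.

\bibitem{Co11} F. Couchot, Indecomposable injective modules of finite Malcev rank over local commutative rings, arXiv:1108.5708.

\bibitem{EH} P. Eklof and I. Herzog, Model theory of modules over a serial ring, Ann. Pure Appl. Logic 72 (1995), 145--176.

\bibitem{FS85} L. Fuchs and L. Salce, Modules over Valuation Domains, Lecture Notes in Pure and Appl. Math. 97, Marcel Dekker, 1985.

\bibitem{FS88} L. Fuchs and L. Salce, Polyserial modules over valuation domains, Rend. Sem. Mat. Univ. Padova 80 (1988), 243--264.

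\bibitem{FS01} L. Fuchs and L. Salce, Modules over Non-Noetherian Domains, Math. Surveys and Monographs 84, Amer. Math. Soc., 2001.

\bibitem{Ka} I. Kaplansky, Modules over Dedekind rings and valuation rings, Trans. Amer. Math. Soc. 72 (1952), 327--340.

\bibitem{Ku} K. Kunen, Set Theory. An Introduction to Independence Proofs, North-Holland, 1980.

\bibitem{Os} B. L. Osofsky, A construction of nonstandard uniserial modules over valuation domains, Bull. Amer. Math. Soc. 25 (1991), 89--97.

\bibitem{SZ} L. Salce and P. Zanardo, Finitely generated modules over valuation rings, Comm. Algebra 12 (1984), 1795--1812.

\bibitem{Wa} R. B. Warfield, Jr., Purity and algebraic compactness for modules, Pacific J. Math. 28 (1969), 699--719.

\bibitem{Zi} M. Ziegler, Model theory of modules, Ann. Pure Appl. Logic 26 (1984), 149--213.

\end{thebibliography}

\end{document}
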